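\documentclass[reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\tF}{\tilde F}
\newcommand{\sk}{\mathsf k}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title{\Large\bfseries Coloured Jones polynomials at all roots of unity and the representation variety of a link group}
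\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the coloured Jones polynomials of an algebraically split $n$-component link satisfy the Melvin--Morton degree bound \emph{at every root of unity} if and only if the $SL_2(\C)$-representation variety of the link group has \emph{dimension $3n$ at the trivial representation}. Both properties are equivalent to the integrality of the universal $sl(2)$ invariant over a form of the quantum group without divided powers. This integrality was known for ribbon links and boundary links. We obtain it for all links with vanishing Milnor invariants, in particular for all topologically slice links, which \emph{proves a conjecture of Suzuki}. We also show that the converse of that conjecture is false.
\end{abstract}

\tableofcontents

\section{Introduction}
The Alexander polynomial of a link can be read from the fundamental group of its complement. No such description is known for the Jones polynomial. Anghel \cite{A} obtained both invariants from one graded intersection in a configuration space, with values in $\Z[x^{\pm\frac12},d^{\pm1}]/((d+1)(dx-1))$. The Alexander polynomial lives on the branch $d=-1$, the Jones polynomial lives on the branch $dx=1$, and the two branches meet at $x=d=-1$. Higher colours give infinitely many branches \cite{W,AM}. The coloured Jones polynomials live on the curves $x=d^{1-N}$, and the coloured Alexander invariants live where $d$ is a root of unity. These two families meet at the points where $d$ is a root of unity and $x$ is a power of $d$.

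In this paper we ask what the coloured Jones polynomials know about the link complement near these meeting points. We show that a single geometric property of the link group decides whether they grow with the colours as slowly as those of a knot, and that it does so at all the points at once.

\subsection{Main result}
Let $L\subset S^3$ be an oriented link with $n$ components, zero framings and zero linking numbers, and let $\pi_L$ be its group. For $N=(N_1,\dots,N_n)$ we denote by $J_L(N)\in\Z[v^{\pm1}]$ its Jones polynomial coloured by the representations of dimensions $N_i$. The unknot has the value $(v^N-v^{-N})/(v-v^{-1})$, and $q=v^2$.

\begin{defn}[Melvin--Morton bound]
Let $\xi$ be a root of unity and let $m$ be the order of $\xi^2$. We say that $L$ satisfies the \emph{Melvin--Morton bound at $\xi$} if, on each residue class of $N$ modulo $2m$,
\[
J_L(N)\big|_{v=\xi\exp(\epsilon/2)}=\sum_{k\geq0}P_k(N)\,\epsilon^k,
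\]
where $P_k$ is a polynomial of total degree at most $k+n$.
\end{defn}

For knots and $\xi=1$ this is the bound of \cite{MM,BG}. For links it may fail.

Write $L$ as the closure of a \emph{bottom tangle} $T$, that is, a union of $n$ arcs in a cube, each with two adjacent endpoints on a line in the bottom face. All coloured Jones polynomials of $L$ are quantum traces of one element $J_T$, the universal $sl(2)$ invariant. Habiro \cite{H} placed $J_T$ in a completed tensor power of an integral form of the quantum group which contains divided powers. The form $\bar U^{\ev}$, generated by $K^{\pm2}$, $e$ and $f$, contains none. We denote its completed tensor power by $\widehat{\bar U}{}^{\ev}_n$ (see Section~\ref{S:not}).

\begin{thm}[Coloured Jones polynomials and the link group]\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] The variety $\operatorname{Hom}(\pi_L,SL_2(\C))$ has dimension $3n$ at the trivial representation.
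\item[(b)] The universal invariant $J_T$ belongs to $\widehat{\bar U}{}^{\ev}_n$.
\item[(c)] $L$ satisfies the Melvin--Morton bound at every root of unity.
\item[(d)] $L$ satisfies the Melvin--Morton bound at $\xi=1$.
\end{itemize}
\end{thm}

The dimension in (a) is the largest possible, and it is the one attained by the unlink.

\subsection{Links with vanishing Milnor invariants}
Habiro conjectured that (b) holds for boundary bottom tangles. Suzuki proved this, in a sharper form, and also proved (b) for ribbon bottom tangles \cite{S1,S2}. She deduced that the coloured Jones polynomials of such links, in Habiro's cyclotomic basis, are divisible by large products of cyclotomic polynomials. In \cite[Section 1]{S2} she conjectured that (b) holds whenever the Milnor invariants vanish, and left the converse open. We settle both points.

\begin{coro}[Suzuki's conjecture]\label{suz}
If all Milnor invariants of $L$ vanish, then (a)--(d) hold. In particular they hold for every topologically slice link and for every link concordant to a boundary link.
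\end{coro}

So the ribbon obstructions which come from (b) are obstructions to topological sliceness.

\begin{prop}[The converse is false]\label{conv}
There is a two-component link which satisfies (a)--(d) and has a non-zero Milnor invariant of length $9$.
\end{prop}

\subsection{Description of the method}
The proofs in \cite{S1,S2} use ribbon discs or Seifert surfaces in $S^3$. Here we only have the link group, and we proceed as follows.
\begin{itemize}
\item We allow arbitrary elements to be inserted on the edges of the state sum for $J_T$. Modulo a root of unity, the span of these state sums is a module over the coordinate ring of a space of representations of the tangle group.
\item Under (a), this forces each commutator with $e^m$ to gain a factor of the cyclotomic polynomial $\Phi_m(q)$.
\item These commutator estimates remove all denominators from $J_T$.
\end{itemize}
The link between $m$-th powers in the quantum group and flat connections on a tangle complement is due to Kashaev and Reshetikhin \cite{KR}. The last step is modelled on Beals' characterisation of pseudodifferential operators \cite{Be}.

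At $q=1$, the relation between the fastest growing terms of quantum invariants and Milnor invariants goes back to Rozansky \cite{R} and Habegger--Masbaum \cite{HM}. Meilhan and Suzuki \cite{MS} studied it for $J_T$. The equivalence of (a) and (d) is in the spirit of these works. The main new point is the passage to all other roots of unity, which (b) requires. For knots, (a) always holds and (b) follows from \cite{H}; see also \cite{W,GW} for their expansions at roots of unity.

\subsection{Further work}
When (a) fails, Section~\ref{S:conv} produces an explicit leading term of $J_T$ at $q=1$. We expect it to govern the growth at the other roots of unity too, but we do not prove this. We treat neither Lie algebras of higher rank nor the categorification problem raised in \cite{A}.

\subsection*{Structure of the paper}
Section~\ref{S:not} fixes the algebraic setting. Section~\ref{S:ins} introduces the state sums with insertions, and Section~\ref{S:grp} relates them to the link group. In Section~\ref{S:reg} we show that (a) makes $J_T$ regular at every root of unity. From this we deduce (b) and (c) in Section~\ref{S:int}. Section~\ref{S:conv} proves that (d) implies (a). The last section contains the example for Proposition~\ref{conv}.

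\section{Notations}\label{S:not}
\subsection{The quantum group}
We follow \cite[Sections 2 and 4]{H}. Let $U_h$ be the $h$-adic algebra over $\C[[h]]$ generated by $H,E,F$, with $v=\exp(h/2)$, $K=v^H$ and
\[
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=\frac{K-K^{-1}}{v-v^{-1}}.
\]
Put $\{a\}!=\prod_{j=1}^a(q^j-1)$ and $\{H+s\}_j=\prod_{i=0}^{j-1}(q^{s-i}K^2-1)$, and let
\[
e=(v-v^{-1})E,\qquad f=(q-1)FK,\qquad \tF^{(a)}=q^{a(a-1)/2}f^a/\{a\}!.
\]
Then $Ke=qeK$, $Kf=q^{-1}fK$, $ef-q^{-1}fe=(q-1)(K^2-1)$, and
\begin{equation}\label{comm}
e^p\tF^{(k)}=\sum_{j}q^{-k(p-j)}\binom pj_{\!q}\tF^{(k-j)}\{H-p-k+2j\}_j\,e^{p-j}.
\end{equation}
The coproduct is given by $\Delta K=K\otimes K$, $\Delta e=e\otimes1+K\otimes e$ and $\Delta f=f\otimes1+K\otimes f$. The $R$-matrix is
\[
R=D\Theta,\qquad D=v^{H\otimes H/2},\qquad \Theta=\sum_{k\ge0}q^{k(k-1)/2}\tF^{(k)}K^{-k}\otimes e^k.
\]
Its inverse has the same shape, with $D^{-1}$ in place of $D$ and with other signs and powers of $q$ and $K$.

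Let $\cU$ be the $\Z[q^{\pm1}]$-algebra generated by $K^{\pm1}$, $e$ and all $\tF^{(a)}$. Let $\bar U$ be the one generated by $K^{\pm1},e,f$. Their even parts $\cU^{\ev}$ and $\bar U^{\ev}$ are obtained by using $K^{\pm2}$ instead of $K^{\pm1}$. Every $X\in\cU^{\otimes n}$ has a unique expansion
\begin{equation}\label{pbw}
X=\sum_{a,b}\tF^{(a)}\,c_{ab}\,e^b,
\end{equation}
where $a,b$ are multi-indices and $c_{ab}$ is a Laurent polynomial in $q,K_1,\dots,K_n$. The term indexed by $(a,b)$ has \emph{weight} $|b|-|a|$. We have $X\in\bar U^{\otimes n}$ exactly when each $c_{ab}$ is divisible by $\{a\}!=\prod_i\{a_i\}!$.

\begin{defn}[Completions]
Let $\cF_p=\cU e^p\cU\subset h^pU_h$. For any of the four algebras $B$ above, put
\[
\cF_p(B^{\otimes n})=\sum_{i=1}^nB^{\otimes (i-1)}\otimes(B\cap\cF_p)\otimes B^{\otimes (n-i)}.
\]
We denote by $\widehat B_n\subset U_h^{\hat\otimes n}$ the set of sums $\sum_{p\ge0}X_p$ with $X_p\in\cF_p(B^{\otimes n})$.
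\end{defn}

The algebra $\widehat{\bar U}{}^{\ev}_n$ is contained in the completions used by Habiro and by Suzuki, so (b) implies both of their formulations. We use the following facts from \cite{H}. The element $J_T$ lies in $\widehat{\cU}^{\ev}_n$, it is congruent to $1$ modulo $h$, and it is invariant under the adjoint action of $U_h$ on $U_h^{\hat\otimes n}$. In particular it has weight zero. Moreover $J_L(N)$ is the trace of $K_1^{-1}\cdots K_n^{-1}J_T$ on $V_{N_1}\otimes\dots\otimes V_{N_n}$, where $\dim V_N=N$.

\subsection{Expansions at the meeting points}
Fix a root of unity $\xi$, and let $m$ be the order of $\xi^2$. Let $\cC$ be the completion of $\C[v^{\pm1},K_1^{\pm1},\dots,K_n^{\pm1}]$ along the finite set of points $(\xi,\xi^{\lambda_1},\dots,\xi^{\lambda_n})$, $\lambda\in\Z^n$. It is a finite product of power series rings. Let $\m$ be its radical, and write $v=\xi\exp(\epsilon/2)$. We note two facts:
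\begin{itemize}
\item $\{a\}!$ is a unit times $\epsilon^{\sum_i\lfloor a_i/m\rfloor}$;
\item a product of $m$ factors $q^sK_i^2-1$ with consecutive values of $s$ lies in $\m$.
\end{itemize}

Let $\cV$ be the tensor product of $n$ Verma modules, free over $\cC$ with basis $w_a=\tF^{(a)}w_0$. Its $i$-th highest weight $x_i$ is the coordinate $K_i\in\cC$. On one tensor factor,
\begin{equation}\label{verma}
Kw_s=xq^{-s}w_s,\qquad ew_s=(x^2q^{1-s}-1)w_{s-1},\qquad fw_s=q^{-s}(q^{s+1}-1)w_{s+1}.
\end{equation}
Such tensor products are the algebraic counterpart of the Lawrence representations \cite{JK}. For $x=v^{N-1}$, the quotient by the $w_s$ with $s\ge N$ is $V_N$. A function $c\in\cC$ acts on $w_s$ by $c(x_1q^{-s_1},\dots,x_nq^{-s_n})$, so any series \eqref{pbw} with $c_{ab}\in\cC$ acts on $\cV$ by a matrix with entries in $\cC$.

\begin{lem}\label{coef}
Let $X=\sum X_p\in\widehat{\cU}_n$. The sums $c_{ab}=\sum_pc_{ab}(X_p)$ converge in $\cC$. They depend only on $X$, and so does the resulting matrix on $\cV$.
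\end{lem}
\begin{proof}
By \eqref{comm}, $c_{ab}(X_p)$ lies in the ideal generated by products of $p-|b|$ consecutive factors $q^sK_i^2-1$. This gives the convergence.

Suppose that $X=0$. Then $X$ vanishes on all the modules $V_{N_1}\otimes\dots\otimes V_{N_n}$. So each matrix entry, in the factor of $\cC$ indexed by $\lambda$, vanishes under $x_i=v^{N_i-1}$ for all large $N_i\equiv\lambda_i+1 \pmod{2m}$. A power series with this property is zero.

Finally the matrix determines the coefficients, by induction on $|b|$. Indeed, if $c_{ab'}=0$ whenever $|b'|<|b|$, then
\begin{equation}\label{tri}
Xw_b=\theta_b\sum_ac_{ab}\,w_a,
\end{equation}
where $\theta_b$ is a product of factors $x_i^2q^{-j}-1$.
\end{proof}

\begin{defn}[Regularity]
A series \eqref{pbw} with coefficients in $\cC$ is \emph{regular at $\xi$} if $c_{ab}\in\{a\}!\,\cC$ for all $a,b$.
\end{defn}

\section{State sums with insertions}\label{S:ins}
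Choose a diagram of $T$ in which both strands point upwards at each crossing. Let $\mathcal E$ be its set of edges, that is, of arcs between consecutive crossings or endpoints. Put $A=\C[v^{\pm1}]\otimes\bar U^{\otimes\mathcal E}$, the tensor products being taken over $\Z[q^{\pm1}]$.

\begin{defn}[State sum]
Let $u=\bigotimes_\alpha u_\alpha\in A$. Place $u_\alpha$ on the edge $\alpha$. Place $R$ on each positive crossing and $R^{-1}$ on each negative one, with the first leg on the over-strand. Multiply along each component, writing later elements on the left. The result is denoted by $J(u)\in U_h^{\hat\otimes n}$, and $J$ is extended linearly to $A$.
\end{defn}

By the definition of the universal invariant, $J_T=J(u_0)$, where $u_0$ is a tensor product of powers of $K$ which records the rotation of the edges.

Expand each $R^{\pm1}$, with a summation index $k_c$ at the crossing $c$. Move the factors $D^{\pm1}$ to the ends of the components. Passing a homogeneous element only creates powers of $K$ and $q$. At the ends the factors $D^{\pm1}$ cancel, because the linking matrix is zero. The remaining term is a tensor product of words in the $u_\alpha$, the $\tF^{(k_c)}$, the $e^{k_c}$ and $K^{\pm1}$. Hence $J(u)\in\C[v^{\pm1}]\cdot\widehat{\cU}_n$, and $J(u)$ has a matrix on $\cV$.

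\subsection{Central elements}
Fix $\xi$ and $m$ as before, and put
\[
\sk=K^m,\qquad \se=e^m,\qquad \sff=(-1)^{m-1}f^m.
\]
By \eqref{comm}, these elements are central in $\bar U$ modulo $\Phi_m(q)$. So the commutative ring
\[
Z=\C[\,\sk_\alpha^{\pm1},\se_\alpha,\sff_\alpha\mid\alpha\in\mathcal E\,]
\]
maps to the centre of $A/(v-\xi)A$. A \emph{lift} of $z\in Z$ is an element $\tilde z\in A$ with the same image.

At a positive crossing, label the left and right incoming edges by $1,2$, and the left and right outgoing edges by $3,4$. At a negative crossing, exchange the words ``incoming'' and ``outgoing''.

\begin{defn}[Crossing equations]
Let $I\subset Z$ be the ideal generated by the following equations, for all crossings:
\begin{equation}\label{cross}
\begin{aligned}
\sk_1\sk_2&=\sk_3\sk_4,&\qquad \se_1+\sk_1\se_2&=\se_3+\sk_3\se_4,&\qquad \sff_1+\sk_1\sff_2&=\sff_3+\sk_3\sff_4,\\
\se_2&=\se_3\sk_4,& \sff_1\sk_2&=\sff_4,& \sk_1-\sff_1\se_2&=\sk_4.
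\end{aligned}
\end{equation}
\end{defn}

\begin{lem}\label{key}
If $z\in I$ and $u\in A$, then $J(\tilde zu)\in(v-\xi)J(A)$.
\end{lem}
\begin{proof}
Let $\check R$ be $R$ followed by the flip. We have $\check R\,y=y'\check R$ for the six pairs $(y,y')$ below:
\[
\begin{gathered}
(\Delta K,\Delta K),\qquad(\Delta e,\Delta e),\qquad(\Delta f,\Delta f),\\
(1\otimes e,\;e\otimes K),\qquad(f\otimes K,\;1\otimes f),\qquad(K\otimes1-q^{-1}f\otimes e,\;1\otimes K).
\end{gathered}
\]
The first three express that $\check R$ is an intertwiner. For the next two, $\Theta$ commutes with $1\otimes E$, $F\otimes1$ and $K\otimes K$, while
\[
D(1\otimes E)=(K\otimes E)D,\qquad D(F\otimes1)=(F\otimes K^{-1})D.
\]
The last one is the identity $(K\otimes1)\Theta=\Theta\,(K\otimes1-q^{-1}f\otimes e)$, which is checked on each power of $e$.

It follows that $\check R\,y^m=(y')^m\check R$. Each $y$ and $y'$ is a monomial or a sum of two $q^{\pm1}$-commuting monomials. By the $q$-binomial theorem, its $m$-th power is congruent modulo $\Phi_m(q)$ to the sum of the $m$-th powers of these monomials. So $y^m$ and $(y')^m$ are lifts of the two sides of the corresponding equation in \eqref{cross}, up to a common sign.

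At a positive crossing, multiplying $u$ on the left by $y^m$, placed on the incoming edges, therefore gives the same state sum as multiplying it on the right by $(y')^m$, placed on the outgoing edges. At a negative crossing we use $\check R^{-1}(y')^m=y^m\check R^{-1}$. Since lifts are central modulo $v-\xi$, the lemma holds when $z$ is one of the generators of $I$. The general case follows by absorbing the cofactors into $u$.
\end{proof}

\section{The crossing equations and the link group}\label{S:grp}
Let $\pi_T$ be the group of the tangle. The group $\pi_L$ is its quotient by $n$ loops $\gamma_i$, where $\gamma_i$ encircles the two ends of the $i$-th component. Denote by $\mathcal R_T$ and $\mathcal R_L$ the completed local rings of the two $SL_2$-representation schemes at the trivial representation. There is a surjection $\mathcal R_T\to\mathcal R_L$. Both rings have embedding dimension $3n$, since both groups have abelianisation $\Z^n$. Consequently (a) says that $\mathcal R_L$ is a power series ring in $3n$ variables, and it implies that $\mathcal R_T=\mathcal R_L$.

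\begin{lem}\label{milnor}
If all Milnor invariants of $L$ vanish, then (a) holds.
\end{lem}
\begin{proof}
By \cite{Mi}, a choice of meridians induces an isomorphism from each nilpotent quotient of the free group of rank $n$ to that of $\pi_L$. For an Artin local $\C$-algebra $S$, the kernel of $SL_2(S)\to SL_2(\C)$ is nilpotent. So any $n$ elements of this kernel are the images of the meridians under a unique representation of $\pi_L$ in this kernel. Thus $\mathcal R_L$ is the completed local ring of $SL_2^n$.
\end{proof}

Let $s(i)$ and $t(i)$ be the initial and terminal edges of the $i$-th component. The next statement is the construction of \cite{KR}, in our normalisation.

\begin{lem}\label{hol}
A solution of \eqref{cross} in a commutative ring $S$ defines a representation $\rho:\pi_T\to SL_2(S)$. We have $\rho(\gamma_i)=1$ if and only if the variables $(\sk,\se,\sff)$ agree on $s(i)$ and $t(i)$.
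\end{lem}
\begin{proof}
The fundamental groupoid of the complement of $T$, with one base point in each region of the diagram, has two generators for each edge. They cross the edge from its left to its right, one above it and one below it. We send them respectively to
\[
P=\begin{pmatrix}\sk&\se\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\-\sff&\sk\end{pmatrix}.
\]
There are three relations at each crossing, for the paths which pass above, below and between the two strands:
\[
P_1P_2=P_3P_4,\qquad Q_1Q_2=Q_3Q_4,\qquad Q_1P_2=P_3Q_4.
\]
The first two are the first line of \eqref{cross}. The second line gives three entries of the third relation. Its upper left entry follows by comparing determinants, as $\sk_4$ is invertible.

A meridian is sent to a conjugate of $PQ^{-1}$ or of its inverse, which has determinant $1$. Finally, $\rho(\gamma_i)=1$ means that $P_{t(i)}^{-1}P_{s(i)}=Q_{t(i)}^{-1}Q_{s(i)}$. The matrices of the forms $P$ and $Q$ make up two groups with trivial intersection, so this holds exactly when both sides are the identity.
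\end{proof}

\section{Regularity at a root of unity}\label{S:reg}
\subsection{Commutator estimates}
We say that a matrix $X$ on $\cV$ \emph{satisfies the commutator estimates} if, for every $k$ and all $i_1,\dots,i_k$, the entries of
\[
\ad(e_{i_1}^m)\cdots\ad(e_{i_k}^m)X
\]
lie in $\epsilon^k\cC$.

\begin{prop}\label{est}
If (a) holds, then $J_T$ satisfies the commutator estimates.
\end{prop}
\begin{proof}
We work in the factor $\mathcal O$ of $\cC$ indexed by $\lambda$, and put $\sigma_i=\xi^{m\lambda_i}\in\{\pm1\}$. Let $\z\subset Z$ be the maximal ideal generated by the elements $\se_\alpha$, $\sff_\alpha$ and $\sk_\alpha-\sigma_i$, where $i$ is the component which contains $\alpha$. It contains $I$.

Fix $\ell\geq1$, and apply Lemma~\ref{hol} to the Artin local ring $S=Z/(I+\z^\ell)$. Modulo $\z$, the representation $\rho$ is the character which sends the $i$-th meridian to $\sigma_i$. This character is trivial on the loops $\gamma_i$. After twisting by it, $\rho$ is given by a homomorphism $\mathcal R_T\to S$. Since $\mathcal R_T=\mathcal R_L$, we get $\rho(\gamma_i)=1$. Therefore
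\begin{equation}\label{ends}
\se_{t(i)}-\se_{s(i)}\in I+\z^\ell.
\end{equation}

By \eqref{verma}, the operators $e^m$, $f^m$ and $K^m-\sigma_i$ have entries in $\m$ on the $i$-th Verma module. From the description of the terms of $J(u)$ in Section~\ref{S:ins}, inserting $\ell$ such elements gives a matrix with entries in $\m^\ell$.

Multiplication of $J(u)$ by $e_i^m$ on the left is an insertion on $t(i)$, and multiplication on the right is an insertion on $s(i)$. Hence
\[
[e_i^m,J(u)]\equiv J\big((\se_{t(i)}-\se_{s(i)})u\big)\pmod{(v-\xi)J(A)}.
\]
Let $\mathcal M$ be the $\mathcal O$-span of the matrices $J(u)$, and let $\mathcal N_\ell$ be the set of all matrices with entries in $\m^\ell$. Relation \eqref{ends} and Lemma~\ref{key} give
\[
[e_i^m,\mathcal M]\subset\epsilon\mathcal M+\mathcal N_\ell.
\]
The operators $\ad(e_i^m)$ preserve $\mathcal N_\ell$. So a $k$-fold commutator of $J_T\in\mathcal M$ has entries in $\epsilon^k\mathcal O+\m^\ell$. This holds for all $\ell$, and Krull's intersection theorem concludes the proof.
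\end{proof}

\subsection{Removing the denominators}
\begin{lem}\label{beals}
A series \eqref{pbw} of weight zero, with coefficients in $\cC$, which satisfies the commutator estimates is regular at $\xi$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the algebra of finite sums $\sum f^ac\,e^b$ with $c\in\cC$. The commutator of $e_i^m$ with $f_j$ lies in $\epsilon\mathcal B$. So does its commutator with $c\in\cC$, because the substitution $K_i\mapsto q^mK_i$ is the identity modulo $\epsilon$. Thus every element of $\mathcal B$ satisfies the commutator estimates.

Let $X$ be the given series. We prove that $c_{ab}\in\{a\}!\,\cC$ by induction on $r=|a|=|b|$. The terms with $|b|<r$ form an element of $\mathcal B$, and we subtract it. Now $X$ kills $w_{b'}$ for $|b'|<r$, and \eqref{tri} holds for $|b|=r$.

Fix $a,b$ with $|a|=|b|=r$, and put $k_i=\lfloor a_i/m\rfloor$. Since each $e_i^m$ lowers the degree of a basis vector,
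\[
\Big(\prod_i\ad(e_i^m)^{k_i}X\Big)w_b=e^{mk}Xw_b.
\]
The coefficient of $w_{a-mk}$ on the right is $c_{ab}$ times a product of factors $x_i^2q^{-j}-1$. By hypothesis it is divisible by $\epsilon^{|k|}$. In each factor of $\cC$ the element $\epsilon$ is prime and divides no $x_i^2q^{-j}-1$. Hence $c_{ab}\in\epsilon^{|k|}\cC=\{a\}!\,\cC$.
\end{proof}

\begin{coro}\label{reg}
If (a) holds, then $J_T$ is regular at every root of unity.
\end{coro}

\section{Integrality and the Melvin--Morton bound}\label{S:int}
\subsection{From regularity to integrality}
\begin{prop}\label{int}
Condition (b) holds if and only if $J_T$ is regular at every root of unity.
\end{prop}
\begin{proof}
If (b) holds, then regularity follows from Lemma~\ref{coef}, as the ideals $\{a\}!\,\cC$ are closed. We prove the converse. Write $B=\bar U^{\ev}$ and fix $p\ge1$.

\emph{Step 1.} We claim that $\varpi_p=\prod_{j=0}^{p-1}\{H+2j\}_p$ lies in $\cF_p$. By \eqref{comm}, $e^p\tF^{(p)}\equiv\{H\}_p$ modulo $\cU e$. So $\{H\}_p$ kills $\ker e$ in the left module $\cU/\cF_p$. It follows that $\{H+2j\}_p$ maps $\ker e^{j+1}$ into $\ker e^j$. Since $1\in\ker e^p$, the claim follows.

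Let $C_p$ be the quotient of $\Z[q^{\pm1},K_1^{\pm2},\dots,K_n^{\pm2}]$ by the $n$ copies of $\varpi_p$. It is free of finite rank over $\Z[q^{\pm1}]$. Let $g$ be a product of cyclotomic polynomials in $q$. Then $C_p/gC_p$ is a free abelian group of finite rank. Its complexification is supported at points where $q$ is a root of $g$ and each $K_i^2$ is a power of $q$. So there is an $\ell$ with the following property:
\begin{equation}\label{test}
\text{if } c\in g\,\cC+\m^\ell \text{ for all $\xi$ with $g(\xi^2)=0$, then the Laurent polynomial $c$ maps into } gC_p.
\end{equation}

\emph{Step 2.} Let $Q_p$ be the weight zero part of $B^{\otimes n}/\cF_p(B^{\otimes n})$. It is spanned by the elements $f^ac\,e^b$ with $c\in C_p$ and $|a|=|b|<np$, so it is a finitely generated $\Z[q^{\pm1}]$-module. Let $Q'_p$ be defined in the same way from $\cU^{\ev}$. The map $Q_p\to Q_p'$ becomes an isomorphism when all cyclotomic polynomials are inverted. So its kernel lies in the submodule $Q_p^{\mathrm{tor}}$ of elements killed by a product of cyclotomic polynomials. One such product $g$ kills all of $Q_p^{\mathrm{tor}}$, and therefore
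\begin{equation}\label{tor}
Q_p^{\mathrm{tor}}\cap gQ_p=0.
\end{equation}

\emph{Step 3.} Write $J_T=\sum_jX_j$ with $X_j\in\cF_j((\cU^{\ev})^{\otimes n})$ of weight zero. Let $Y_r=\sum_{j\le r}X_j$. By regularity, Lemma~\ref{coef} and \eqref{test}, for large $r$ and all $|a|=|b|<np$ the class of $c_{ab}(Y_r)$ in $C_p$ is divisible by $\{a\}!$. Performing these divisions turns $Y_r$ into an element $z_{p,r}\in Q_p$, whose image in $Q'_p$ is the class of $Y_r$.

This class is independent of $r\geq p$, so $z_{p,r}-z_{p,r'}\in Q_p^{\mathrm{tor}}$. By \eqref{test}, applied to $g\cdot\{a\}!$, this difference also lies in $gQ_p$ when $r$ and $r'$ are large. By \eqref{tor}, the sequence $z_{p,r}$ is eventually constant, with a value $z_p$.

Since $\varpi_p$ divides $\varpi_{p+1}$, the element $z_{p+1}$ reduces to $z_p$. Choose representatives $\tilde z_p\in B^{\otimes n}$. Then $\tilde z_{p+1}-\tilde z_p\in\cF_p(B^{\otimes n})$ and $\tilde z_p\equiv J_T$ modulo $h^p$. This proves (b).
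\end{proof}

\subsection{From regularity to the degree bound}
\begin{prop}\label{mm}
If $J_T$ is regular at $\xi$, then $L$ satisfies the Melvin--Morton bound at $\xi$.
\end{prop}
\begin{proof}
We can write $J_T=\sum f^ac'_{ab}e^b$ with $c'_{ab}\in\cC$. Only the terms with $a=b$ contribute to the trace. By \eqref{verma}, on one tensor factor the diagonal entry of $f^ac\,e^a$ at $w_s$ is
\begin{equation}\label{diag}
c(xq^{a-s})\prod_{j=0}^{a-1}q^{1+j-s}(q^{s-j}-1)(x^2q^{1+j-s}-1).
\end{equation}
This also holds for $s<a$, where the product vanishes.

Put $x_i=v^{N_i-1}$, and fix the residues of the $N_i$ modulo $2m$ and of the $s_i$ modulo $m$. The diagonal entry of $f^ac'_{aa}e^a$ becomes a power series in $\epsilon$, $\epsilon N_i$ and $\epsilon s_i$, of order at least $\sum_i\lfloor a_i/m\rfloor$. So the sum over $a$ converges, and each diagonal entry of $K_1^{-1}\cdots K_n^{-1}J_T$ is a power series of the same kind. Its coefficient of $\epsilon^k$ is a polynomial of degree at most $k$ in $(N,s)$. Summing over $0\le s_i<N_i$, within the residue classes, gives a polynomial in $N$ of degree at most $k+n$.
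\end{proof}

Corollary~\ref{reg} and Propositions~\ref{int} and \ref{mm} show that (a) implies (b), and that (b) implies (c). Clearly (c) implies (d).

\section{From the coloured Jones polynomials to the link group}\label{S:conv}
In this section we prove that (d) implies (a). We take $\xi=1$, so that $m=1$ and $\epsilon=h$. Put $\kappa=hH/2=\log K$.

Let $\cH\subset U_h^{\hat\otimes n}$ be the algebra of all power series in $h$ and the ordered monomials $f^a\kappa^je^b$. It is closed: it consists of the series in which the coefficient of $h^k$ has degree at most $k$ in the basis $F^aH^jE^b$. The quotient $\cH/h\cH$ is the commutative power series ring in the $3n$ variables $e_i,f_i,\kappa_i$.

\subsection{Conjugation by the universal invariant}
Let $\z\subset Z$ be the maximal ideal at the point $\sk=1$, $\se=\sff=0$. The linear parts of the six equations \eqref{cross} say that the three variables do not change along either strand. There are no closed components, so these linear equations are independent. By the implicit function theorem, the completion of $Z/I$ at $\z$ is the power series ring in the variables of the terminal edges. We identify it with $\cH/h\cH$.

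\begin{lem}\label{conj}
For $u\in A$, the element $J(u)J_T^{-1}$ lies in $\cH$. Its class modulo $h\cH$ is the class of $uu_0^{-1}$ in the completion of $Z/I$.
\end{lem}
\begin{proof}
For $m=1$ we have $A/(v-1)A=Z$. Fix $\ell$. Modulo $I+\z^\ell$, the class of $uu_0^{-1}$ is a polynomial in the terminal variables. Lift it to $g_\ell\in\cH$. Insertions from $\z^\ell$ are divisible by $h^\ell$, since $e,f,K-1\in hU_h$. So Lemma~\ref{key} gives $u'\in A$ with
\[
J(u)\equiv g_\ell J_T+(v-1)J(u')\pmod{h^\ell U_h^{\hat\otimes n}}.
\]
Repeating this for $u'$, we find that $J(u)J_T^{-1}\in\cH+h^\ell U_h^{\hat\otimes n}$ for all $\ell$. Hence it lies in $\cH$. Letting $\ell$ grow in the congruence gives its class.
\end{proof}

We apply this to $u=u_0z$, where $z$ is $K^{\pm1}$, $e$ or $f$ on an initial edge. Then $J(u)=J_Tz$. So conjugation by $J_T$ preserves $\cH$. The induced map on $\cH/h\cH$ expresses the initial variables in terms of the terminal ones.

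\begin{lem}\label{log}
Let $Y=\log J_T$. Then $hY\in\cH$. If $Y\in\cH$, then (a) holds.
\end{lem}
\begin{proof}
The operator $\ad Y$ is the logarithm of conjugation by $J_T$, so it preserves $\cH$. Hence $[e_i,hY]\in h\cH$. Also $[e_i,\cH]\subset h\cH$, so $hY$ satisfies the commutator estimates. The series \eqref{pbw} of weight zero with coefficients in $\cC=\C[[h,\kappa_1,\dots,\kappa_n]]$ form a closed subalgebra of $U_h^{\hat\otimes n}$. It contains $J_T$, and therefore $hY$. Lemma~\ref{beals} gives $hY\in\cH$.

If $Y\in\cH$, then conjugation by $J_T$ is the identity on $\cH/h\cH$. So the initial and terminal variables agree. By Lemma~\ref{hol} we get a representation of $\pi_L$ over $\cH/h\cH$. To first order it sends the $i$-th meridian to $1\pm M_i$, where
\[
M_i=\begin{pmatrix}\kappa_i&e_i\\f_i&-\kappa_i\end{pmatrix}.
\]
Thus $\mathcal R_L$ surjects onto a power series ring in $3n$ variables, which gives (a).
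\end{proof}

\subsection{The leading term}
Suppose now that (a) fails. By Lemma~\ref{log}, the class of $hY$ in $\cH/h\cH$ is non-zero. Let $S$ be its homogeneous part of lowest degree $r$. Since $Y$ is divisible by $h$, every term of $hY$ has total degree at least $2$ in $h,e_i,f_i,\kappa_i$. In particular $r\ge2$.

Give $e_i,f_i,\kappa_i$ \emph{order} $1$, and give $h$ order $r$. The commutator of two generators has order at least $r+1>2$, so leading terms multiply commutatively. We have $Y=S/h+(\text{positive order})$, and therefore
\begin{equation}\label{lead}
J_T=\exp(S/h)+(\text{terms of positive order}).
\end{equation}

We view $S$ as a polynomial in the matrices $M_i$. It has rational coefficients and weight zero. The adjoint action of $E$ is $X\mapsto EX-KXK^{-1}E$. On leading terms it induces the derivation
\[
e_i\mapsto0,\qquad\kappa_i\mapsto-e_i,\qquad f_i\mapsto2\kappa_i.
\]
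As $J_T$ is invariant, this derivation kills $S$. So $S$ is invariant under simultaneous conjugation of the $M_i$.

The complex conjugate of a traceless Hermitian matrix $M$ is $-wMw^{-1}$, with $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It follows that $\overline S=(-1)^rS$ on Hermitian matrices. Hence $(-1)^rS^2$ is non-negative there, and it is not identically zero. For a polynomial $g$, let $\langle g\rangle$ be its average over the product of the spheres of Hermitian matrices $M_i$ with eigenvalues $\pm y_i/2$. We conclude that $\langle S^2\rangle$ is a non-zero homogeneous polynomial of degree $2r$ in $y_1,\dots,y_n$.

\subsection{The trace}
Put $y_i=hN_i$, and give $y_i$ order $1$. Let $g=f^a\kappa^je^b$ be a monomial of degree $t$. We claim that
\begin{equation}\label{avg}
\frac{\operatorname{tr}(K_1^{-1}\cdots K_n^{-1}g)}{N_1\cdots N_n}=\langle g\rangle+(\text{terms of order}>t),
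\end{equation}
as power series in $h$ and the $y_i$.

It is enough to consider one tensor factor. If $a\ne b$, the trace and the average both vanish. If $a=b$, then by \eqref{diag} the diagonal entry at $w_s$ is a power series in $h$, $y$ and $hs$ whose terms have degree at least $t$. Its part of degree $t$ which does not involve the variable $h$ is
\[
(hs)^a(y-hs)^a(y/2-hs)^j.
\]
The average of $(hs)^i$ over $0\le s<N$ is $y^i/(i+1)$, plus multiples of $h$ of the same total degree. So the leading term is the average of $(y^2/4-\kappa^2)^a\kappa^j$ over $\kappa\in[-y/2,y/2]$. The height function on a round $2$-sphere is uniformly distributed, so this is $\langle g\rangle$.

From \eqref{lead} and \eqref{avg} we obtain
\[
\frac{J_L(N)}{N_1\cdots N_n}=\sum_{j\ge0}\frac{\langle S^j\rangle}{j!\,h^j}+(\text{terms of positive order}).
\]
The term $j=2$ is $h^{2r-2}$ times a non-zero homogeneous polynomial of degree $2r$ in $N$. It cannot cancel, since the other terms have a different order or a different degree in $y$. So $\deg P_{2r-2}\ge 2r+n$, and (d) fails.

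This completes the proof of Theorem~\ref{main}. Corollary~\ref{suz} follows from Lemma~\ref{milnor}, because Milnor invariants vanish for boundary links and are invariant under topological concordance \cite{St}.

\section{Example of computation}\label{S:ex}
We prove Proposition~\ref{conv}. The idea is close to Cha's observation that mutation can change Milnor invariants \cite{C}. The non-commutativity used below is known; compare \cite{MY}.

Let $\alpha$ and $\beta$ be two-component string links with zero framings and linking number. Let $\bar\alpha$ and $\bar\beta$ be their reflections, which are their inverses up to concordance. Let $L$ be the closure of $\alpha\beta\bar\alpha\bar\beta$.

The module $V_{N_1}\otimes V_{N_2}$ is multiplicity free, so the four string links act on it by commuting operators. Thus $L$ has the same coloured Jones polynomials as the closure of $\alpha\bar\alpha\beta\bar\beta$, which is slice. By Corollary~\ref{suz}, $L$ satisfies (d). By Theorem~\ref{main} it satisfies (a)--(d).

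It remains to choose $\alpha$ and $\beta$. String links act on the nilpotent quotients of the free group of rank two, and this action is a concordance invariant. Its leading term is a derivation $D$ of the free Lie ring on $X,Y$ which records the first non-vanishing Milnor invariants. It has the form $D(X)=[X,\lambda_1]$, $D(Y)=[Y,\lambda_2]$, with $D(X+Y)=0$. Every homogeneous derivation of this form occurs \cite{HL}.

Put $Y_j=\ad_X^j(Y)$; these elements freely generate a Lie ring. For even $r\geq2$ we have
\[
[Y,Y_r]=\Big[X,\sum_{j=0}^{r/2-1}(-1)^j[Y_j,Y_{r-1-j}]\Big].
\]
So $D_r(Y)=[Y,Y_r]=-D_r(X)$ defines such a derivation, and it raises degrees by $r+1$. Choose $\alpha$ and $\beta$ with leading terms $D_2$ and $D_4$.

The part of $[D_2,D_4](Y)$ of lowest degree in $Y$ is $[Y,\psi]$, where
\[
\psi=[Y_2,Y_4]+\ad_X^4[Y_0,Y_2]-\ad_X^2[Y_0,Y_4]=2[Y_1,Y_5]+5[Y_2,Y_4]\neq0.
\]
Hence $\pm[D_2,D_4]$ is the leading term of $\alpha\beta\bar\alpha\bar\beta$, and it raises degrees by $8$. The first non-vanishing Milnor invariants of $L$ therefore have length $9$. \qed

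\begin{thebibliography}{99}
\bibitem{A} C. Anghel, \emph{A globalisation of Jones and Alexander polynomials constructed from a graded intersection of two Lagrangians in a configuration space}, Ann. Inst. Fourier 75 (2025); arXiv:2205.07842.
\bibitem{AM} C. Anghel, J. Murakami, \emph{Maximal universal invariants from finite quotients of Verma modules}, arXiv:2606.19113 (2026).
\bibitem{BG} D. Bar-Natan, S. Garoufalidis, \emph{On the Melvin--Morton--Rozansky conjecture}, Invent. Math. 125 (1996).
\bibitem{Be} R. Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. 44 (1977).
\bibitem{C} J. C. Cha, \emph{The effect of mutation on link concordance, 3-manifolds, and the Milnor invariants}, J. Knot Theory Ramifications 15 (2006).
\bibitem{GW} S. Garoufalidis, C. Wheeler, \emph{A lift of the colored Jones polynomial of a knot}, arXiv:2603.01619 (2026).
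\bibitem{HL} N. Habegger, X.-S. Lin, \emph{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. 30 (1998).
\bibitem{HM} N. Habegger, G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology 39 (2000).
\bibitem{H} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008).
\bibitem{JK} C. Jackson, T. Kerler, \emph{The Lawrence--Krammer--Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$}, Adv. Math. 228 (2011).
\bibitem{KR} R. Kashaev, N. Reshetikhin, \emph{Invariants of tangles with flat connections in their complements}, Proc. Sympos. Pure Math. 73 (2005).
\bibitem{MS} J.-B. Meilhan, S. Suzuki, \emph{The universal $sl_2$ invariant and Milnor invariants}, Internat. J. Math. 27 (2016).
\bibitem{MY} J.-B. Meilhan, A. Yasuhara, \emph{Abelian quotients of the string link monoid}, Algebr. Geom. Topol. 14 (2014).
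\bibitem{MM} P. Melvin, H. Morton, \emph{The coloured Jones function}, Comm. Math. Phys. 169 (1995).
\bibitem{Mi} J. Milnor, \emph{Isotopy of links}, in Algebraic geometry and topology, Princeton University Press (1957).
\bibitem{R} L. Rozansky, \emph{The trivial connection contribution to Witten's invariant and finite type invariants of rational homology spheres}, Comm. Math. Phys. 183 (1997).
\bibitem{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).
\bibitem{S1} S. Suzuki, \emph{On the universal $sl_2$ invariant of ribbon bottom tangles}, Algebr. Geom. Topol. 10 (2010).
\bibitem{S2} S. Suzuki, \emph{On the universal $sl_2$ invariant of boundary bottom tangles}, Algebr. Geom. Topol. 12 (2012).
\bibitem{W} S. Willetts, \emph{A unification of the ADO and colored Jones polynomials of a knot}, Quantum Topol. 13 (2022).
\end{thebibliography}
\end{document}
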